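\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vN}{\mathsf v_N}
\newcommand{\sN}{\mathsf s_N}
\newcommand{\one}{\mathbf 1}

\title[Sharp weighted GN inequalities without volume growth]{Sharp weighted Gagliardo--Nirenberg inequalities without homogeneity or volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

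\begin{document}
\begin{abstract}
We prove that the Gagliardo--Nirenberg, Sobolev and isoperimetric inequalities hold with their Euclidean constants on every complete manifold of dimension at least three with nonnegative Ricci curvature, once two canonical weights are inserted. The weights are built from the heat kernel at an arbitrary pole. The manifold may be collapsed or compact, and the constants are optimal on each manifold. The inequalities also hold on convex sets with concave weights, with no homogeneity assumption, and on nonparabolic manifolds with a negative lower Ricci bound. They follow from a two-weight inequality of L\'evy--Gromov type, whose equality cases we determine on manifolds of nonnegative weighted Ricci curvature. The sharp weighted inequalities on convex cones, Brendle's isoperimetric inequality and the Bakry--Ledoux inequality appear as special or limiting cases.
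\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Optimal transport and the ABP method have carried the sharp Euclidean inequalities of Sobolev type to weighted and curved spaces. Cordero-Erausquin, Nazaret and Villani \cite{CENV} derived by transport the Sobolev inequality and the Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault \cite{DPD}. Cabr\'e, Ros-Oton and Serra \cite{CRS} and Lam \cite{Lam} treated a convex cone $E\subseteq\R^n$ with a homogeneous concave weight. Balogh, Don and Krist\'aly \cite{BDK} then proved
\begin{equation}\label{eq:three}
\Big(\int_E|u|^q\omega_1\,dx\Big)^{\frac1q}\le C\Big(\int_E|\nabla u|^p\omega_2\,dx\Big)^{\frac\theta p}\Big(\int_E|u|^r\omega_3\,dx\Big)^{\frac{1-\theta}r}
\end{equation}
for three homogeneous weights linked by a joint concavity condition. Their constant is sharp when the weights coincide. They also showed, in a range of exponents and under an attainability assumption, that equality forces the weights to be proportional.

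On a complete $n$-manifold with $\Ric\ge0$, the corresponding sharp statement is
\begin{equation}\label{eq:Brendle}
n\,\mathsf v_n^{1/n}\,{\rm AVR}^{1/n}\,|A|^{\frac{n-1}n}\le \Per(A),\qquad {\rm AVR}=\lim_{R\to\infty}\frac{|B(o,R)|}{\mathsf v_nR^n},
\end{equation}
where $\mathsf v_n$ is the volume of the Euclidean unit ball. It is due to Agostiniani, Fogagnolo and Mazzieri \cite{AFM} for $n=3$ and to Brendle \cite{Brendle} in general. Balogh and Krist\'aly \cite{BK} extended it to ${\sf CD}(0,N)$ spaces.

Both theories need a space that is conical at infinity: the weights in \eqref{eq:three} are homogeneous, and \eqref{eq:Brendle} is void when ${\rm AVR}=0$. For slower volume growth, Minerbe \cite{Minerbe}, Hein \cite{Hein} and Tewodrose \cite{Tewodrose} obtained weighted Sobolev inequalities, but not sharp constants. Impera, Rimoldi and Veronelli \cite{IRV} recently proved an inequality with a lower order term under a noncollapsing assumption. The inequality of Bakry and Ledoux \cite{BL} for heat kernel measures requires no volume hypothesis, but it is Gaussian and does not see the dimension.

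Our purpose is to show that \emph{every} space of nonnegative curvature carries canonical weights for which the Euclidean inequalities hold with the Euclidean constants. The only hypothesis is the following. Throughout, $N>2$ is a real number and $n\le N$.

\medskip
\noindent{\sc Main Condition}: \emph{The pair $(M,m)$ satisfies {\rm (C$_N$)} if it is of one of two types.
\begin{itemize}
\item[(a)] $(M,g)$ is a connected complete Riemannian $n$-manifold, either without boundary or compact with convex boundary, and $m=\rho^{N-n}{\rm vol}_g$, where $\rho>0$ is smooth and
\[\Ric_N:=\Ric-(N-n)\rho^{-1}\nabla^2\rho\ge0.\]
\item[(b)] $M$ is the closure of an open convex set $E\subseteq\R^n$, and $m=\rho^{N-n}dx$, where $\rho\colon E\to(0,\infty)$ is concave.
\end{itemize}}
\medskip

Let $\Delta$ be the Neumann Laplacian of $(M,m)$, and let $H_t(x,y)$ be the kernel of $\mathsf H_t=e^{t\Delta}$ with respect to $m$. Given a pole $o\in M$ and $\lambda\ge0$, define
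\begin{equation}\label{eq:PQ}
\begin{aligned}
P_\lambda(x)&=a_N\int_0^\infty H_t(o,x)\,e^{-\lambda^2/4t}\,t^{-\frac N2-1}dt,\qquad a_N=\frac{(\pi/4)^{N/2}}{\Gamma(N)},\\
Q_\lambda(x)&=4(N-1)a_N\int_0^\infty H_t(o,x)\,e^{-\lambda^2/4t}\,t^{-\frac N2}dt.
\end{aligned}
\end{equation}
For integer $N$ these are constant multiples of the Green functions of $M\times\R^{N+2}$ and $M\times\R^N$. On $M=\R^N$ one finds
\begin{equation}\label{eq:flat}
P_\lambda=(\lambda^2+|x-o|^2)^{-N},\qquad Q_\lambda=(\lambda^2+|x-o|^2)^{1-N}.
\end{equation}
Up to constants, these are the volume and area densities of the stereographic projection if $\lambda>0$, and of the inversion if $\lambda=0$.

Put $\vN=\pi^{N/2}/\Gamma(\frac N2+1)$ and $\sN=N\vN\int_0^\pi\sin^{N-1}$. Consider exponents
\begin{equation}\label{eq:exp}
1<p<\infty,\quad 0<r<q<\infty,\quad\theta\in(0,1],\quad\frac1q=\theta\Big(\frac1p-\frac1N\Big)+\frac{1-\theta}r.
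\end{equation}
Let $\mathsf C=\mathsf C(N,p,q,r)$ be the best constant in $\|v\|_q\le\mathsf C\|v'\|_p^\theta\|v\|_r^{1-\theta}$. Here the norms refer to $N\vN R^{N-1}dR$ on $(0,\infty)$, and $v\ge 0$ is bounded, nonincreasing, locally absolutely continuous and zero for large $R$. For integer $N$, this is the best Gagliardo--Nirenberg constant of $\R^N$. The case $\theta=1$ is the Sobolev inequality.

\begin{theorem}\label{th:GN}
Let $(M,m)$ satisfy {\rm (C$_N$)}, let $o\in M$, and assume \eqref{eq:exp}. Set $\omega_1=P_0$ and $\omega_2=Q_0^pP_0^{1-p}$. Then every Lipschitz function $u$ with compact support in $M\setminus\{o\}$ satisfies
\begin{equation}\label{eq:GN}
\Big(\int_M|u|^q\omega_1\,dm\Big)^{\frac1q}\le\mathsf C\Big(\int_M|\nabla u|^p\omega_2\,dm\Big)^{\frac\theta p}\Big(\int_M|u|^r\omega_1\,dm\Big)^{\frac{1-\theta}r}.
\end{equation}
If $N=n$ and $o$ is an interior point, then $\mathsf C$ is the best constant, whatever $M$ is. It is also the best constant if $E$ is a cone with vertex $o$ and $\rho$ is $1$-homogeneous.
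\end{theorem}

In the last case an inversion turns \eqref{eq:GN} into the sharp inequality of \cite{Lam,BDK} for the Euclidean norm. In general the weights are neither homogeneous nor proportional.

Theorem \ref{th:GN} comes from an isoperimetric inequality. Let $\cI_N$ be the isoperimetric profile of the unit $N$-sphere, defined on $[0,\sN]$ by
\[
\cI_N\Big(N\vN\int_0^\vartheta\sin^{N-1}\Big)=N\vN\sin^{N-1}\vartheta,\qquad0\le\vartheta\le\pi.
\]
We write $\Per_A$ for the perimeter measure of $A$ in $(M,m)$, see \cite{Miranda}. For smooth $A$ it is the weighted area measure of the part of $\partial A$ interior to $M$.

\begin{theorem}\label{th:iso}
Let $(M,m)$ satisfy {\rm (C$_N$)}, let $o\in M$, and let $A\subseteq M$ have locally finite perimeter. For every $\lambda>0$ the measure $(2\lambda)^NP_\lambda\,m$ has mass $\sN$, and
\begin{equation}\label{eq:LG}
\cI_N\Big((2\lambda)^N\int_AP_\lambda\,dm\Big)\le(2\lambda)^{N-1}\int_MQ_\lambda\,d\Per_A.
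\end{equation}
If $\int_AP_0\,dm<\infty$, then
\begin{equation}\label{eq:iso}
N\vN^{1/N}\Big(\int_AP_0\,dm\Big)^{\frac{N-1}N}\le\int_MQ_0\,d\Per_A.
\end{equation}
\end{theorem}

Thus a L\'evy--Gromov inequality holds on every such space, with no positivity of the curvature. Letting $\lambda\to\infty$ in \eqref{eq:LG} gives \eqref{eq:Brendle}, and letting $N\to\infty$ gives the Bakry--Ledoux inequality. The equality cases are as follows.

\begin{theorem}\label{th:rigid}
{\rm(i)} Let $(M,m)$ be of type {\rm(a)} with $\partial M=\emptyset$, and let $A$ and $M\setminus A$ have positive measure. Fix $o$ and $\lambda\ge0$, and assume $\int_AP_0\,dm<\infty$ if $\lambda=0$. Equality holds in \eqref{eq:LG}, respectively \eqref{eq:iso}, if and only if, up to isometries and null sets, one of the following occurs:
\begin{itemize}
\item $N=n$, $M=\R^n$, and $A$ is a ball or the complement of a ball;
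\item $M=\R\times M'$, the density of $m$ is independent of $x_1\in\R$, and $A=\{x_1>0\}$.
\end{itemize}
{\rm(ii)} Let $(M,m)$ be of type {\rm(b)}, where $E$ is a cone with vertex $0$ and $\rho$ is $1$-homogeneous. Then $A=B(0,R)\cap E$ gives equality in \eqref{eq:LG} for all $R,\lambda>0$ and every pole $o\in M$.
\end{theorem}

Negative curvature can be allowed as well; the Euclidean factors in \eqref{eq:PQ} are then replaced by spheres. Let $h^k_t(\lambda)$ be the heat kernel of the unit $k$-sphere at distance $\lambda\in[0,\pi]$, and put
\begin{equation}\label{eq:PQneg}
\begin{aligned}
\widetilde P_\lambda(x)&=(4\pi)^{\frac n2+1}a_n\int_0^\infty H_t(o,x)\,e^{-nt}h_t^{n+2}(\lambda)\,dt,\\
\widetilde Q_\lambda(x)&=4(n-1)(4\pi)^{\frac n2}a_n\int_0^\infty H_t(o,x)\,h^n_t(\lambda)\,dt.
\end{aligned}
\end{equation}
The second integral converges, for $(x,\lambda)\ne(o,0)$, exactly when $M$ is nonparabolic.

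\begin{theorem}\label{th:neg}
Let $(M^n,g)$, $n\ge3$, be connected, complete, nonparabolic and without boundary, with $\Ric\ge-(n-1)g$ and $m={\rm vol}_g$. For every $o\in M$, $\lambda\in(0,\pi)$ and bounded set $A$ of finite perimeter,
\begin{equation}\label{eq:LGneg}
\cI_n\Big((2\sin\lambda)^n\int_A\widetilde P_\lambda\,dm\Big)\le(2\sin\lambda)^{n-1}\int_M\widetilde Q_\lambda\,d\Per_A,
\end{equation}
with equality for all balls of hyperbolic space. Moreover, \eqref{eq:GN} holds with $N=n$ and $(\widetilde P_0,\widetilde Q_0)$ in place of $(P_0,Q_0)$, and $\mathsf C$ is again the best constant on every such $M$. It also holds with the smooth weights $(\widetilde P_\pi,\widetilde Q_\pi)$, for all compactly supported Lipschitz functions.
\end{theorem}

The proofs use neither transport nor minimizing sets. We extend $\one_A$ to a harmonic function $F$ on a warped product of dimension $n+1$ whose weighted Ricci curvature is at least $-N$. A sharp gradient estimate shows that $\cI_N(\sN F)$ is a subsolution of a \emph{linear} equation. Its boundary datum is the perimeter of $A$, and $Q_\lambda$ is the Poisson kernel of that equation.

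Several ingredients come from earlier work. The kernels \eqref{eq:PQ} belong to the Bessel subordination family that Bakry, Gentil and Scheffer \cite{BGS} used to prove Beckner inequalities for Cauchy distributions. A harmonic extension, with a kernel built on the product of the manifold with an $(n+2)$-dimensional factor, also appears in the recent preprint \cite{clusters} on L\'evy--Gromov inequalities for clusters. The gradient estimate is of a classical type: it follows Yau \cite{Yau75} and the one-dimensional comparisons of Kr\"oger \cite{Kroger} and Bakry and Qian \cite{BQ}; compare also the harmonic Schwarz lemma in \cite{KV}. We claim no novelty for the extension or for this estimate. To the best of our knowledge, the two-weight inequalities above are new.

Section \ref{sec:proof} contains the proofs of Theorems \ref{th:GN}, \ref{th:iso} and \ref{th:neg}. Section \ref{sec:appl} derives logarithmic Sobolev inequalities and the known results mentioned above. Theorem \ref{th:rigid} is proved in Section \ref{sec:rigid}, and Section \ref{sec:final} describes the weights in concrete terms.

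\section{Weighted inequalities: proof of Theorems \ref{th:GN}, \ref{th:iso} \& \ref{th:neg}}\label{sec:proof}

We first normalize the profile. Put
\[
c_N=\frac{N\vN}{\sN},\qquad\gamma_N=\frac{N-1}{N-2},\qquad I(\sigma)=\frac{\cI_N(\sN\sigma)}{\sN},\qquad\Phi(z)=c_N\int_{-\infty}^z\cosh^{-N}.
\]
The substitution $\sin\vartheta=1/\cosh z$ shows that $\Phi$ maps $\R$ onto $(0,1)$ and that
\begin{equation}\label{eq:I}
I(\Phi(z))=c_N\cosh^{1-N}z,\qquad I(\sigma)\le C\min\{\sigma,1-\sigma\}^{\frac{N-1}N}.
\end{equation}
Moreover, $\cI_N(v)\sim N\vN^{1/N}v^{(N-1)/N}$ as $v\to0$.

Let $G_a$ denote a Gamma variable of parameter $a$. Let $\alpha_\lambda$ and $\beta_\lambda$ be the laws of $\lambda^2/(4G_{N/2})$ and $\lambda^2/(4G_{N/2-1})$, and define the Markov operators
\[
\cP_\lambda f=\int_0^\infty\mathsf H_tf\,d\alpha_\lambda(t),\qquad\cQ_\lambda f=\int_0^\infty\mathsf H_tf\,d\beta_\lambda(t).
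\]
Since $\sN=2^N\pi^{N/2}\Gamma(N/2)/\Gamma(N)$, definition \eqref{eq:PQ} gives
\begin{equation}\label{eq:norm}
(2\lambda)^N\int_MfP_\lambda\,dm=\sN\cP_\lambda f(o),\qquad(2\lambda)^{N-1}\int_MfQ_\lambda\,dm=\sN\gamma_N\lambda\,\cQ_\lambda f(o).
\end{equation}
Taking $f=1$ proves the assertion on the mass in Theorem \ref{th:iso}.

In the next two lemmas $(M,m)$ is as in (a), except that we only require
\[\Ric_N\ge(N-1)\kappa g,\qquad\kappa\in\{0,-1\}.\]
Let $s(\lambda)=\lambda$ and $\ell=\infty$ if $\kappa=0$, and let $s(\lambda)=\sin\lambda$ and $\ell=\pi$ if $\kappa=-1$. Equip $X=M\times(0,\ell)$ with the metric $g_X=s^{-2}(g+d\lambda^2)$ and the measure $s^{-N-1}dm\,d\lambda$. Its weighted Laplacian is
\[
L=s^2(\Delta+\partial_\lambda^2)-(N-1)ss'\partial_\lambda.
\]
From $s''=\kappa s$ and $s'^2=1+\kappa s^2$ we obtain
\begin{align}
L(s^NU)&=s^{N+2}\big(\Delta+\partial_\lambda^2+(N+1)\tfrac{s'}s\partial_\lambda+N\kappa\big)U,\label{eq:conj1}\\
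(L+N-1)(s^{N-1}U)&=s^{N+1}\big(\Delta+\partial_\lambda^2+(N-1)\tfrac{s'}s\partial_\lambda\big)U.\label{eq:conj2}
\end{align}

\begin{lemma}\label{lem:grad}
Let $F\colon X\to(0,1)$ be smooth, with $LF=0$ and $\partial_\nu F=0$ on $\partial X$. Put $D=\Phi^{-1}\circ F$ and $k=|\nabla D|_{g_X}$. Then $k\le1$, and
\begin{equation}\label{eq:sub}
(L+N-1)\,I(F)=(N-1)(1-k^2)\,I(F)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $t\in\R$ given by $dt=-d\lambda/s$, we have $g_X=dt^2+f(t)^2g$, with $f=e^t$ or $f=\cosh t$. Hence $X$ is complete, its boundary is convex, and its measure is $(f\rho)^{N-n}{\rm vol}_X$. Since $f''=f$ and $f'^2-f^2=\kappa$, the warped product formulas give
\[
\Ric_X=\Ric_M-(n-1)\kappa g-ng_X,\qquad\frac{\nabla_X^2(f\rho)}{f\rho}=\frac{\nabla_M^2\rho}\rho+\kappa g+g_X.
\]
Therefore
\[
\Ric_{N+1}^X:=\Ric_X-(N-n)\frac{\nabla_X^2(f\rho)}{f\rho}=\Ric_N-(N-1)\kappa g-Ng_X\ge-Ng_X.
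\]
In the rest of this proof all derivatives refer to $g_X$.

Let $T=\operatorname{tr}\nabla^2F$. As $LF=0$, Bochner's formula reads
\[
\tfrac12L|\nabla F|^2=|\nabla^2F|^2+\frac{T^2}{N-n}+\Ric^X_{N+1}(\nabla F,\nabla F).
\]
If $N=n$, then $T=0$ and the middle term is omitted. Where $\nabla F\ne0$, choose an orthonormal frame $e_0,\dots,e_n$ with $e_0=\nabla F/|\nabla F|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Kato}
|\nabla^2F|^2+\frac{T^2}{N-n}\ge F_{00}^2+2\sum_{i\ge1}F_{0i}^2+\frac{(T-F_{00})^2}n+\frac{T^2}{N-n}\ge\frac{N+1}N\big|\nabla|\nabla F|\big|^2.
\end{equation}
Consequently,
\[L\log|\nabla F|\ge-\tfrac{N-1}N\big|\nabla\log|\nabla F|\big|^2-N.\]
The equation $LF=0$ is equivalent to $LD=Nk^2\tanh D$. It yields
\begin{equation}\label{eq:logcosh}
L\log\cosh D=k^2(N\tanh^2D+\cosh^{-2}D).
\end{equation}
The function $w=\log k$ equals $\log|\nabla F|+N\log\cosh D$ up to a constant. Combining the last two formulas, we get
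\begin{equation}\label{eq:w}
Lw\ge-\tfrac{N-1}N|\nabla w|^2+2(N-1)\tanh D\,\langle\nabla w,\nabla D\rangle+N(k^2-1).
\end{equation}

If $\partial M=\emptyset$, let $\varrho=\log\cosh d_X(x_0,\cdot)$ for a fixed $x_0\in X$. Otherwise $M$ is compact, and we let $\varrho=\log\cosh t$. In both cases $\varrho\ge0$ is proper, $|\nabla\varrho|\le1$ and $L\varrho\le N+1$. In the first case this is the comparison $Ld_X\le N\coth d_X$ of \cite{Qian}, understood in the barrier sense at the cut locus, so that Calabi's argument applies.

Put $\eta=1-\varrho/R$, and consider a point where $k\eta$ has a positive maximum on $\{\varrho\le R\}$. There
\[\nabla(w+\log\eta)=0,\qquad L(w+\log\eta)\le0.\]
This is true at a boundary point too. Indeed, there $\partial_\nu k^2=-2\,{\rm II}(\nabla D,\nabla D)\le0$ and $\partial_\nu\eta=0$, so the full gradient vanishes and the Hessian is nonpositive.

At the maximum point we have $|\nabla w|\le(R\eta)^{-1}$ and $L\log\eta\ge-(N+1)(R\eta)^{-1}-(R\eta)^{-2}$. Multiplying \eqref{eq:w} by $\eta^2\le1$ gives
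\[
N(k\eta)^2\le N+\frac{2(N-1)k\eta+N+1}R+\frac2{R^2}.
\]
Letting $R\to\infty$, we obtain $k\le1$. Finally, \eqref{eq:logcosh} gives $L\cosh^{1-N}D=-(N-1)k^2\cosh^{1-N}D$. By \eqref{eq:I}, this is \eqref{eq:sub}.
\end{proof}

The second lemma identifies the boundary values of this subsolution. We treat all level sets of a smooth function at once, so that no regularity theory for sets is needed. Let $W_t$ be the reflecting diffusion generated by $\Delta$, which does not explode.

\begin{lemma}\label{lem:bdry}
Let $\psi\in C_c^\infty(M)$ satisfy $\partial_\nu\psi=0$. Let $T_\lambda\in(0,\infty]$ be random times independent of $W$ such that
\[
\E[T_\lambda;T_\lambda<\infty]+\mathbb P(T_\lambda=\infty)\le C\lambda^2,\qquad\lambda^{-2}T_\lambda\to\frac1{4G_{N/2}}\ \text{ in law as }\lambda\to0.
\]
With the convention $\psi(W_\infty)=0$, put
\[
\cJ(x,\lambda)=\int_\R I\big(\mathbb P_x(\psi(W_{T_\lambda})>c)\big)\,dc.
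\]
Then $\cJ\le C'\lambda$, and $\cJ(\cdot,\lambda)/\lambda\to\gamma_N|\nabla\psi|$ locally uniformly as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $\xi=(\psi(W_{T_\lambda})-\psi(x))/\lambda$, so that $\cJ/\lambda=\int_\R I(\mathbb P_x(\xi>z))\,dz$. Dynkin's formula for $(\psi-\psi(x))^2$ gives
\begin{equation}\label{eq:moment}
\E_x(\psi(W_t)-\psi(x))^2\le Ct,
\end{equation}
uniformly in $x$. Hence $\E_x\xi^2\le C$. By \eqref{eq:I} and Chebyshev's inequality,
\[I(\mathbb P_x(\xi>z))\le C\min\{1,|z|^{-2(N-1)/N}\}.\]
The right side is integrable because $N>2$. This proves the first claim.

Now let $x_j\to x$ and $\lambda_j\to0$, fix $y\in\R$, and put
\[e_j(\tau)=\E_{x_j}\exp\big(iy\lambda_j^{-1}(\psi(W_{\lambda_j^2\tau})-\psi(x_j))\big).\]
Dynkin's formula and the continuity of $|\nabla\psi|^2$ give $e_j'=-y^2|\nabla\psi(x)|^2e_j+o(1)$, locally uniformly in $\tau$. Thus $e_j(\tau)\to\exp(-y^2|\nabla\psi(x)|^2\tau)$ locally uniformly. It follows that $\xi$ converges in law to $|\nabla\psi(x)|\zeta$, where $\zeta$ is a standard Gaussian divided by an independent $(2G_{N/2})^{1/2}$.

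The density of $\zeta$ is $c_N(1+z^2)^{-(N+1)/2}$. Therefore $\mathbb P(\zeta>z)=\Phi(-\operatorname{arsinh}z)$, and an integration by parts gives
\begin{equation}\label{eq:gamma}
\int_\R I(\mathbb P(\zeta>z))\,dz=c_N\int_\R(1+z^2)^{\frac{1-N}2}dz=(N-1)\E\zeta^2=\gamma_N.
\end{equation}
Dominated convergence completes the proof.
\end{proof}

\begin{proposition}\label{prop:main}
Let $(M,m)$ satisfy {\rm(C$_N$)}. For every bounded locally Lipschitz function $\psi$, every $o\in M$ and every $\lambda>0$,
\begin{equation}\label{eq:func}
\int_\R I\big(\cP_\lambda\one_{\{\psi>c\}}(o)\big)\,dc\le\gamma_N\lambda\,\cQ_\lambda|\nabla\psi|(o).
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1.} (Type (a), smooth $\psi$.) Let $\psi$ be as in Lemma \ref{lem:bdry}, and put $F_c(x,\lambda)=\cP_\lambda\one_{\{\psi>c\}}(x)$. The density of $\alpha_\lambda$ solves $\partial_t\alpha=\partial_\lambda^2\alpha-(N-1)\lambda^{-1}\partial_\lambda\alpha$. Integrating by parts in $t$ and using elliptic regularity, we see that $F_c$ is a smooth Neumann solution of $LF_c=0$, with $\kappa=0$.

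Either $I(F_c)\equiv0$ or Lemma \ref{lem:grad} applies. In both cases $Y_c=I(F_c)/\lambda$ satisfies the Neumann condition and
\begin{equation}\label{eq:Y}
\big(\Delta+\partial_\lambda^2-(N-3)\lambda^{-1}\partial_\lambda\big)Y_c=\lambda^{-3}(L+N-1)I(F_c)\ge0.
\end{equation}
Let $Z$ be the Bessel process with generator $\partial_\lambda^2-(N-3)\lambda^{-1}\partial_\lambda$, started at $\lambda$ and independent of $W$. Let $S_\varepsilon$ be its hitting time of $\varepsilon\in[0,\lambda)$. Since $N>2$, the time $S_0$ is almost surely finite, and its law is $\beta_\lambda$; see \cite[Section 3]{BGS}, with the parameter there equal to $N-2$.

For $\varepsilon>0$, the process $Y_c(W_t,Z_t)$ stopped at $S_\varepsilon$ is a bounded submartingale. Hence $Y_c(o,\lambda)\le\E_oY_c(W_{S_\varepsilon},\varepsilon)$. Integrating in $c$, we get
\[
\frac{\cJ(o,\lambda)}\lambda\le\E_o\,\frac{\cJ(W_{S_\varepsilon},\varepsilon)}\varepsilon,
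\]
where $\cJ$ is defined with $T_\lambda$ of law $\alpha_\lambda$. As $\E T_\lambda=\lambda^2/(2N-4)$, Lemma \ref{lem:bdry} applies. By dominated convergence the right side tends, as $\varepsilon\to0$, to $\gamma_N\E_o|\nabla\psi|(W_{S_0})=\gamma_N\cQ_\lambda|\nabla\psi|(o)$.

\underline{Step 2.} (Type (a), general $\psi$.) If $\psi_j\to\psi$ in $m$-measure on compact sets, then $\cP_\lambda\one_{\{\psi_j>c\}}(o)\to\cP_\lambda\one_{\{\psi>c\}}(o)$ for all but countably many $c$. By Fatou's lemma, the left side of \eqref{eq:func} is lower semicontinuous under this convergence.

A compactly supported Lipschitz function is a limit in $W^{1,1}(m)$ of functions as in Step 1: mollify, or apply $\mathsf H_{1/j}$ if $M$ is compact. Since $Q_\lambda$ is bounded, \eqref{eq:func} follows for such functions. For general $\psi$, multiply by cutoffs with gradient at most $1/R$. The error on the right side is at most $\gamma_N\lambda\|\psi\|_\infty/R$.

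\underline{Step 3.} (Type (b).) By cutting off, extending and mollifying, we may assume $\psi\in C_c^\infty(\R^n)$. Exhaust $E$ by smooth convex domains $E_j\Subset E$, and choose $o_j\in E_j$ with $o_j\to o$. On $\overline E_j$ replace $\rho$ by a mollification $\rho_j$, which is smooth, positive and concave.

These spaces are of type (a), and they converge to $(M,m,o)$ in the pointed measured Gromov--Hausdorff sense. Heat flows are stable under such convergence of ${\sf RCD}(0,\infty)$ spaces \cite[Theorem 7.7]{GMS}: for each $t>0$, the heat kernel measures at $o_j$ converge weakly to the one at $o$. The same then holds for the kernels of $\cP_\lambda$ and $\cQ_\lambda$, and \eqref{eq:func} passes to the limit.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:iso}.} For $\lambda>0$ the weight $Q_\lambda$ is positive and continuous. The definition of perimeter and a partition of unity give locally Lipschitz functions $0\le\psi_j\le1$ such that
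\[\psi_j\to\one_A\ \text{ in }L^1_{\rm loc},\qquad\limsup_j\int_M|\nabla\psi_j|Q_\lambda\,dm\le\int_MQ_\lambda\,d\Per_A.\]
Then \eqref{eq:func}, \eqref{eq:norm} and Fatou's lemma give \eqref{eq:LG}. Next divide by $(2\lambda)^{N-1}$ and let $\lambda\downarrow0$. Since $P_\lambda\uparrow P_0$ and $Q_\lambda\uparrow Q_0$, the behaviour of $\cI_N$ at $0$ gives \eqref{eq:iso}.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:GN}.} Let $\mu=P_0m$. The same limit in \eqref{eq:func} gives
\begin{equation}\label{eq:func0}
N\vN^{1/N}\int_0^\infty\mu(\psi>c)^{\frac{N-1}N}dc\le\int_M|\nabla\psi|Q_0\,dm
\end{equation}
for Lipschitz $\psi\ge0$ with compact support in $M\setminus\{o\}$. Define
\[
u^*(R)=\inf\{c\ge0:\mu(|u|>c)\le\vN R^N\},\qquad\Lambda(R)=\int_{\{|u|>u^*(R)\}}|\nabla u|^p\omega_2\,dm.
\]
The distribution of $u^*$ under $N\vN R^{N-1}dR$ is that of $|u|$ under $\mu$, and $\Lambda$ is nondecreasing.

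Let $0<R_1<R_2$, and suppose that $a=u^*(R_2)<b=u^*(R_1)$. Then $\mu(|u|>c)\ge\vN R_1^N$ for $c<b$, and $\mu(a<|u|<b)\le\vN(R_2^N-R_1^N)$. Apply \eqref{eq:func0} to $\psi=\min\{(|u|-a)_+,b-a\}$. Since $Q_0=\omega_2^{1/p}P_0^{1-1/p}$, H\"older's inequality gives
\[
N\vN R_1^{N-1}\big(u^*(R_1)-u^*(R_2)\big)\le\big(\Lambda(R_2)-\Lambda(R_1)\big)^{\frac1p}\big(\vN(R_2^N-R_1^N)\big)^{1-\frac1p}.
\]
This also holds trivially if $a=b$. Summing over disjoint intervals shows that $u^*$ is locally absolutely continuous. Differentiating gives $N\vN R^{N-1}|(u^*)'|^p\le\Lambda'$ almost everywhere. Hence
\begin{equation}\label{eq:PS}
N\vN\int_0^\infty|(u^*)'|^pR^{N-1}dR\le\int_M|\nabla u|^p\omega_2\,dm,
\end{equation}
and \eqref{eq:GN} follows from the definition of $\mathsf C$.

Suppose now that $N=n$ and $o$ is interior. The Green functions of $M\times\R^{n+2}$ and $M\times\R^n$ have the Euclidean singularities at their poles. By \eqref{eq:flat},
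\[P_0\sim d^{-2n},\qquad Q_0\sim d^{2-2n}\qquad\text{as }d=d(o,\cdot)\to0.\]
For $v\in C_c^\infty(\R^n\setminus\{0\})$ put $u_\varepsilon(\exp_oy)=v(\varepsilon y/|y|^2)$. This function is supported where $|y|$ is of order $\varepsilon$. Change variables by $z=\varepsilon y/|y|^2$. The powers of $\varepsilon$ cancel by \eqref{eq:exp}, so the quotient of $u_\varepsilon$ in \eqref{eq:GN} tends to the Euclidean quotient of $v$. Every function in $C_c^\infty(\R^n)$ has a translate supported away from the origin, so $\mathsf C$ is optimal. The case of a cone is treated in \S\ref{sub:cones}.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:neg}.} Here $N=n$ and $\kappa=-1$.

\underline{Step 1.} (The extension.) Define $\widetilde\cP_\lambda f=\int_0^\infty\mathsf H_tf\,d\widetilde\alpha_\lambda$, where
\[
d\widetilde\alpha_\lambda=\mathsf s_n^{-1}(2\sin\lambda)^n(4\pi)^{\frac n2+1}a_n\,e^{-nt}h_t^{n+2}(\lambda)\,dt.
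\]
By \eqref{eq:conj1}, $\widetilde\cP_\lambda f$ is $L$-harmonic for bounded $f$. We use the standard bound and limit
\[
h_t^{n+2}(\lambda)\le C\big(1+t^{-\frac n2-1}e^{-\lambda^2/5t}\big),\qquad\lambda^{n+2}h_{\lambda^2\tau}^{n+2}(\lambda)\to(4\pi\tau)^{-\frac n2-1}e^{-1/4\tau}\quad(\lambda\to0).
\]
They show that $\int t\,d\widetilde\alpha_\lambda\le C\lambda^2$. They also show that $\widetilde\alpha_\lambda$, rescaled by $\lambda^{-2}$, converges to $\alpha_1$ in total variation.

The mass of $\widetilde\alpha_\lambda$ is an $L$-harmonic function of $\lambda$ alone, with limits $1$ at $0$ and $0$ at $\pi$. It therefore equals $c_n\int_\lambda^\pi\sin^{n-1}$. Placing the missing mass at $t=\infty$, we obtain times $T_\lambda$ as in Lemma \ref{lem:bdry}.

\underline{Step 2.} (A subharmonic function.) Fix $0\le\psi\in C_c^\infty(M)$, and put $F_c=\widetilde\cP_\lambda\one_{\{\psi>c\}}$. Then $\cJ=\int_0^{\max\psi}I(F_c)\,dc$. Regard $Y=\cJ/\sin^{n-1}\lambda$ as a function on $M\times\mathbb S^n$, where $\lambda$ is the distance from a point $e\in\mathbb S^n$. By \eqref{eq:sub} and \eqref{eq:conj2}, $Y$ is continuous and subharmonic outside $M\times\{\pm e\}$.

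For $\lambda\ge\pi/2$ we have $F_c\le C\sin^n\lambda$, so $Y$ is bounded there by \eqref{eq:I}. For $\lambda\le\pi/2$, Lemma \ref{lem:bdry} gives $Y\le C\lambda^{2-n}$, and $\lambda^{n-2}Y\to\gamma_n|\nabla\psi|$ locally uniformly.

Let $\chi$ be smooth and nonnegative, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Test the subharmonicity of $Y$ with $\varphi\,\chi(\lambda/\varepsilon)\chi((\pi-\lambda)/\varepsilon)$, where $0\le\varphi\in C_c^\infty(M\times\mathbb S^n)$. The error terms at $-e$ are $O(\varepsilon^{n-2})$, and the gradient cross term at $e$ is $O(\varepsilon)$. The remaining term at $e$ is computed from
\[\int_{\R^n}|z|^{2-n}\Delta\chi(|z|)\,dz=(n-2)n\mathsf v_n.\]
Letting $\varepsilon\to0$, we obtain in the sense of distributions
\[
-\Delta_{M\times\mathbb S^n}Y\le(n-1)n\mathsf v_n\,|\nabla\psi|\,m\otimes\delta_e.
\]
The Green potential of the right side is
\[
U=(n-1)n\mathsf v_n\int_0^\infty\mathsf H_t|\nabla\psi|\;h_t^n(\lambda)\,dt,\qquad U(o,\lambda)=\frac{2^{n-1}}{\mathsf s_n}\int_M|\nabla\psi|\widetilde Q_\lambda\,dm.
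\]
Thus $(Y-U)_+$ is a nonnegative subharmonic function on $M\times\mathbb S^n$, bounded above by $Y$.

\underline{Step 3.} (No contribution from infinity.) Let $n'=n/(n-1)$. By \eqref{eq:I} and Jensen's inequality,
\[
Y^{n'}\le C\sin^{-n}\lambda\int_0^{\max\psi}\min\{F_c,1-F_c\}\,dc.
\]
For $\lambda\ge\pi/2$, the integral of the right side over $M$ is bounded, since $\int_MF_c\,dm\le C\sin^n\lambda$.

For $\lambda\le\pi/2$, use $\min\{F_c,1-F_c\}\le|F_c-\one_{\{\psi>c\}}|$. The integral in $c$ is then at most $\E_x|\psi(W_{T_\lambda})-\psi(x)|$. By the symmetry of $H_t$ and \eqref{eq:moment},
\[
\int_M\E_x|\psi(W_t)-\psi(x)|\,dm\le2\int_{\operatorname{supp}\psi}\E_x|\psi(W_t)-\psi(x)|\,dm\le C\sqrt t.
\]
The mass at $t=\infty$ contributes $O(\lambda^n)$. Hence $\int_MY^{n'}dm\le C\lambda^{1-n}$.

It follows that $Y\in L^{n'}(M\times\mathbb S^n)$. By Yau's theorem \cite{Yau76}, a nonnegative subharmonic function of class $L^{n'}$, $n'>1$, on a complete manifold is constant. A nonparabolic manifold has infinite volume, so $Y\le U$. Evaluating at $(o,\lambda)$ gives
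\[
\int_0^\infty\cI_n\Big((2\sin\lambda)^n\int_{\{\psi>c\}}\widetilde P_\lambda\,dm\Big)dc\le(2\sin\lambda)^{n-1}\int_M|\nabla\psi|\widetilde Q_\lambda\,dm.
\]

\underline{Step 4.} (Conclusion.) Approximation as above extends this inequality to compactly supported Lipschitz functions and gives \eqref{eq:LGneg}. The weights are continuous in $(x,\lambda)\ne(o,0)$. Letting $\lambda\to0$ or $\lambda\to\pi$ therefore gives the analogues of \eqref{eq:func0}. The proof of Theorem \ref{th:GN} now applies unchanged. This includes optimality for $\lambda=0$, because $\widetilde P_0$ and $\widetilde Q_0$ have the same singularities as in \eqref{eq:flat}.

If $M=\mathbb H^n$, then $X=\mathbb H^{n+1}$, and $\phi=\sin\lambda/(\cosh d-\cos\lambda)$ is the exponential of a Busemann function. Hence $L\phi^n=0$ and $(L+n-1)\phi^{n-1}=0$. Use \eqref{eq:conj1} and \eqref{eq:conj2}, and compare singularities and decay at infinity. This gives $(2\sin\lambda)^n\widetilde P_\lambda=\phi^n$ and $(2\sin\lambda)^{n-1}\widetilde Q_\lambda=\phi^{n-1}$. For fixed $\lambda$, the metric $\phi^2g$ is that of a cap of the unit sphere, and hyperbolic balls are spherical balls for it. They therefore give equality.\hfill$\square$

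\section{Applications}\label{sec:appl}

\subsection{Sharp weighted inequalities on convex cones}\label{sub:cones}
Let $E$ be a cone with vertex $o=0$, and let $\rho$ be $1$-homogeneous. Put $\beta=m(B(0,1))/\vN$. Since $\Delta|x|^2=2N$, we have $H_t(0,x)=\beta^{-1}(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Thus
\[
\omega_1=\beta^{-1}|x|^{-2N},\qquad\omega_2=\beta^{-1}|x|^{2p-2N}.
\]
The inversion $x\mapsto x/|x|^2$ turns all three integrals in \eqref{eq:GN} into integrals against $\beta^{-1}\rho^{N-n}dx$. We recover the one-weight inequalities of \cite{Lam} and \cite[Theorem 3.1]{BDK} for the Euclidean norm. Radial functions have the same quotient as their profiles, so $\mathsf C$ is optimal. This completes the proof of Theorem \ref{th:GN}.

In particular, for the Del Pino--Dolbeault exponents, $\mathsf C$ is the explicit constant of \cite[Theorem 3.1]{BDK}, with $n+\tau$ replaced by $N$ and $\int_{B\cap E}\omega$ by $\vN$.

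\subsection{Sharp weighted $p$-log-Sobolev inequality}
The rearrangement inequality \eqref{eq:PS} transfers every radial Euclidean inequality to $M$. For instance, \cite[Theorem 3.2]{BDK}, applied to $u^*$, gives the following.

\begin{corollary}
In the setting of Theorem \ref{th:GN}, let $1<p<N$, $p'=p/(p-1)$ and $\int_M|u|^p\omega_1\,dm=1$. Then
\[
\int_M|u|^p\log|u|^p\,\omega_1\,dm\le\frac Np\log\Big(\mathcal L\int_M|\nabla u|^p\omega_2\,dm\Big),
\]
where
\[
\mathcal L=\frac pN\Big(\frac{p-1}e\Big)^{p-1}\Big(\vN\,\Gamma\big(\tfrac N{p'}+1\big)\Big)^{-\frac pN}.
\]
\end{corollary}

\subsection{Unweighted isoperimetric inequalities}
By \eqref{eq:norm}, inequality \eqref{eq:LG} reads
\begin{equation}\label{eq:LGnorm}
I\big(\cP_\lambda\one_A(o)\big)\le\gamma_N\lambda\,\cQ_\lambda\Per_A(o).
\end{equation}
Integrating over the pole removes the weight from the perimeter.

\begin{corollary}
Under {\rm(C$_N$)}, for every set $A$ of finite perimeter and every $\lambda>0$,
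\[
\Per(A)\ge\frac{N-2}{(N-1)\lambda}\int_MI(\cP_\lambda\one_A)\,dm.
\]
Equality holds for the sets of Theorem \ref{th:rigid}{\rm(ii)}, for every $\lambda$.
\end{corollary}

Now let $N=n$, $\partial M=\emptyset$ and ${\rm AVR}>0$. Li \cite{Li} proved that $(4\pi t)^{n/2}H_t(o,x)\to1/{\rm AVR}$ as $t\to\infty$, and this quantity is bounded by \cite{LY}. Hence $\lambda^{2n}P_\lambda$ and $\lambda^{2n-2}Q_\lambda$ converge boundedly to $1/{\rm AVR}$ as $\lambda\to\infty$. For bounded $A$, the limit of \eqref{eq:LG} is exactly \eqref{eq:Brendle}.

Finally, (C$_N$) persists when $N$ increases and $m$ is fixed. Take $\lambda^2=2Nt$ in \eqref{eq:func} and let $N\to\infty$. Both $\alpha_\lambda$ and $\beta_\lambda$ converge to $\delta_t$, and $I/\sqrt N$ converges to the Gaussian profile $I_{\rm G}$. We obtain the inequality $I_{\rm G}(\mathsf H_t\one_A)\le\sqrt{2t}\,\mathsf H_t\Per_A$ of \cite{BL}.

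\section{Equality versus geometry: proof of Theorem \ref{th:rigid}}\label{sec:rigid}

Assume that equality holds in the setting of (i). Let $F(x,\lambda)=\cP_\lambda\one_A(x)$, which takes values in $(0,1)$, and let $D$ and $k$ be as in Lemma \ref{lem:grad}.

\underline{Step 1.} (Equality spreads to all poles.) Put $V(x,\lambda)=\gamma_N\lambda\,\cQ_\lambda\Per_A(x)$. Restricting $\Per_A$ to compact sets exhibits $V$ as an increasing limit of solutions of $(L+N-1)V=0$. By assumption $V$ is finite at some point. Harnack's inequality then shows that $V$ is a smooth solution on $X$.

By \eqref{eq:LGnorm}, \eqref{eq:conj2} and \eqref{eq:sub}, the function $U=\lambda^{1-N}(V-I(F))$ satisfies
\begin{equation}\label{eq:U}
U\ge0,\qquad\big(\Delta+\partial_\lambda^2+(N-1)\lambda^{-1}\partial_\lambda\big)U=-(N-1)\lambda^{-N-1}(1-k^2)I(F)\le0.
\end{equation}
Equality in \eqref{eq:LG} means that $U$ vanishes at a point. Then $U\equiv0$ by the strong maximum principle.

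Equality in \eqref{eq:iso} means that $U(o,\lambda)\to0$ as $\lambda\to0$. Let $Z^\lambda$ be the Bessel process with generator $\partial_\lambda^2+(N-1)\lambda^{-1}\partial_\lambda$, started at $\lambda$ and independent of $W$. It does not hit $0$ at positive times. Thus $U(W_t,Z^\lambda_t)$ is a nonnegative supermartingale, and $U(o,\lambda)\ge\E_oU(W_1,Z_1^\lambda)$. Fatou's lemma gives $\E_oU(W_1,Z_1^0)=0$, and again $U\equiv0$.

In both cases, \eqref{eq:U} yields $k\equiv1$.

\underline{Step 2.} (A Hessian equation.) Since $w=\log k\equiv0$, equality holds in \eqref{eq:w}, and hence in \eqref{eq:Kato}. Therefore $F_{0i}=0$ and $F_{ij}=-N^{-1}F_{00}\delta_{ij}$ for $i,j\ge1$. As $|\nabla D|=1$, we have $F_{00}=\Phi''(D)=-N\tanh D\,\Phi'(D)$. It follows that
\[\nabla^2D=\tanh D\,(g_X-dD\otimes dD).\]
Thus $y=\sinh D$ satisfies, on $X$,
\[
\nabla^2y=y\,g_X,\qquad|\nabla y|^2=1+y^2,\qquad Ly=(N+1)y.
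\]
Write $g_X=dt^2+e^{2t}g$ with $\lambda=e^{-t}$. The $tt$ component of the first equation gives $y=\varphi(x)e^t+b(x)e^{-t}$. The mixed components give $db=0$. The remaining equations become, on $M$,
\begin{equation}\label{eq:Obata}
\nabla^2\varphi=2bg,\qquad|\nabla\varphi|^2=1+4b\varphi,\qquad\Delta\varphi=2Nb.
\end{equation}
As $\lambda\to0$, we have $F\to\one_A$ in $L^1_{\rm loc}$. Hence $A=\{\varphi>0\}$ up to a null set.

\underline{Step 3.} (Classification.) If $b=0$, then $\nabla\varphi$ is a parallel unit field, so $M=\R\times M'$ with $\varphi=x_1$. The equation $\Delta\varphi=0$ says that the density of $m$ is independent of $x_1$.

If $b\ne0$, Tashiro's theorem \cite{Tashiro} on the equation $\nabla^2\varphi=2bg$ gives $M=\R^n$. Then $\varphi=b|x-x_0|^2-1/(4b)$ for some $x_0$. Evaluating the last equation of \eqref{eq:Obata} at $x_0$ gives $N=n$.

\underline{Step 4.} (The converse.) For balls in $\R^n$ and their complements, \eqref{eq:flat} identifies \eqref{eq:LG} with the isoperimetric equality for spherical caps.

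For $A=\{x_1>0\}\subset\R\times M'$, only the first coordinate of $W$ matters. Integrating the one-dimensional Gaussian against $\alpha_\lambda$ and $\beta_\lambda$, and using \eqref{eq:gamma}, gives
\[
\cP_\lambda\one_A=\Phi\big(\operatorname{arsinh}(x_1/\lambda)\big),\qquad\gamma_N\lambda\,\cQ_\lambda\Per_A=c_N(1+x_1^2/\lambda^2)^{\frac{1-N}2}.
\]
By \eqref{eq:I}, this is equality in \eqref{eq:LGnorm}. Equality for $\lambda=0$ follows by monotone convergence. This proves (i).

\underline{Step 5.} (Cones.) In the setting of (ii), $|W_t|$ is a Bessel process of dimension $N$. Hence $\int_AP_\lambda\,dm$ and $\int Q_\lambda\,d\Per_A=\frac d{dR}\int_AQ_\lambda\,dm$ depend only on $N$, $|o|$, $R$ and $\lambda$.

We may therefore compute them on the half-plane $\{x_2>0\}$, with $o$ on its boundary line and $m=cx_2^{N-2}dx$. Choose $c$ so that $\beta=1$. The point $o$ is also a vertex of this cone, so \eqref{eq:flat} holds.

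The stereographic projection with conformal factor $2\lambda/(\lambda^2+|x-o|^2)$ maps the half-plane to a hemisphere of $\mathbb S^2$. It carries the two weighted measures in \eqref{eq:LG} to area and length with density $cz^{N-2}$, where $z$ is the height above the equator. The image of $A$ is half of a cap centred on the equator, of some radius $\vartheta$.

In polar coordinates about the centre of this cap, its weighted area is $C\int_0^\vartheta\sin^{N-1}$ and its weighted perimeter is $C\sin^{N-1}\vartheta$. The total mass is $\sN$, so $C=N\vN$. This proves (ii).\hfill$\square$

\section{Final remarks and examples}\label{sec:final}

\subsection{Size of the weights}
Under (C$_N$), the heat kernel satisfies two-sided Gaussian bounds \cite{LY,JLZ}: it lies between two expressions of the form $C\,m(B(o,\sqrt t))^{-1}e^{-cd^2/t}$, where $d=d(o,\cdot)$. Together with volume doubling, they give
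\[
P_\lambda\asymp\frac{R^{-N}}{m(B(o,R))},\qquad Q_\lambda\asymp\frac{R^{2-N}}{m(B(o,R))},\qquad R=\sqrt{\lambda^2+d^2}.
\]
The implied constants depend only on $N$. In particular, the weights of Theorem \ref{th:GN} are finite away from $o$, and
\[
\omega_1\asymp\frac{d^{-N}}{m(B(o,d))},\qquad\omega_2\asymp\frac{d^{2p-N}}{m(B(o,d))}.
\]
Up to constants they depend only on volume growth, as in \cite{Minerbe}. The heat kernel selects the representatives for which the constant is Euclidean.

\subsection{Examples}

\begin{example}\rm (Monomial weight, interior pole.) Let $E=\{x_n>0\}$ and $m=cx_n^\tau dx$, with $\tau>0$, $N=n+\tau>2$, and $c$ chosen so that $\beta=1$. The Bessel heat kernel gives
\[
P_\lambda(x)=\frac1{\int_0^\pi\sin^{\tau-1}}\int_0^\pi\frac{\sin^{\tau-1}\vartheta\,d\vartheta}{\big(\lambda^2+|x'-o'|^2+x_n^2+o_n^2-2x_no_n\cos\vartheta\big)^N}.
\]
The weight $Q_\lambda$ is the same average with exponent $N-1$. For $\lambda>0$ these weights are neither homogeneous nor proportional. Nevertheless, every half-ball centred on $\partial E$ gives equality in \eqref{eq:LG}, by Theorem \ref{th:rigid}(ii).
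\end{example}

\begin{example}\rm (Collapsed spaces.) Theorem \ref{th:GN} applies, with optimal constant, to the Taub--NUT space, to $\R^k\times\mathbb S^{n-k}$ with $k<n$, to closed manifolds with $\Ric\ge0$, and to convex bodies in $\R^n$, $n\ge3$. In all these cases ${\rm AVR}=0$, and \eqref{eq:Brendle} gives no information.
\end{example}

\begin{remark}\rm
The method relies on the linearity of the heat flow, so it does not cover the arbitrary norms allowed in \cite{CENV,BDK}. Theorem \ref{th:rigid} concerns sets; we do not classify extremal functions of \eqref{eq:GN}.
\end{remark}

\end{document}
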